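# A short proof of the optimal coreset bounds for Euclidean k-means and k-median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euclidean $k$-means has $\varepsilon$-coresets of size $\tilde O(k^{3/2}\varepsilon^{-2})$, and Euclidean $k$-median has $\varepsilon$-coresets of size $\tilde O(k^{4/3}\varepsilon^{-2})$. We give a short proof of both bounds that uses only three textbook facts. It analyzes one round of ordinary sensitivity sampling and splits the sample at a single distance threshold. The same argument covers $(k,z)$-clustering for every fixed $z\ge1$ and also gives the companion bound $\tilde O(k\varepsilon^{-z-2})$.

## 1. Introduction

Fix $z\ge1$. Let $P\subset\mathbb R^d$ be a finite set with weights $w_p>0$. A *query* is a nonempty set $C\subset\mathbb R^d$ of at most $k$ centers, and
$$\operatorname{cost}(C)=\sum_{p\in P}w_p\operatorname{dist}(p,C)^z,\qquad \operatorname{dist}(p,C)=\min_{c\in C}\|p-c\|.$$
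The case $z=1$ is $k$-median and the case $z=2$ is $k$-means. An *$\varepsilon$-coreset* is a reweighted subset of $P$ whose cost is within a factor $1\pm\varepsilon$ of $\operatorname{cost}(C)$ for every query $C$.

### Known results

Cohen-Addad, Larsen, Saulpic and Schwiegelshohn [2] proved the size bound $\tilde O(k\varepsilon^{-2}\min\{k,\varepsilon^{-z}\})$. With Sheikh-Omar [1], they then obtained $\tilde O(k^{3/2}\varepsilon^{-2})$ for $k$-means and $\tilde O(k^{4/3}\varepsilon^{-2})$ for $k$-median. Huang, Li and Wu [4] proved $\tilde O(k^{(2z+2)/(z+2)}\varepsilon^{-2})$ for every fixed $z$. Bansal, Cohen-Addad, Prabhu, Saulpic and Schwiegelshohn [5] showed that a form of sensitivity sampling attains the $k$-means bound.

The resulting bound $\tilde O(k\varepsilon^{-2}\min\{k^{z/(z+2)},\varepsilon^{-z}\})$ is optimal up to logarithmic factors. This was shown for large $\varepsilon$ in [4]. It was shown for all $\varepsilon$ by Hu, Huang, Li and Xu [6] and independently, for $k$-means and $k$-median, by Prabhu, Schwiegelshohn and Shyam [7].

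### The algorithm and the theorem

Assume $|P|>k$, since otherwise $P$ is its own coreset. Then $\mathrm{OPT}=\inf_C\operatorname{cost}(C)$ is positive. Fix a constant $\gamma$ and a query $A$ with $\operatorname{cost}(A)\le\gamma\,\mathrm{OPT}$. For the existence of coresets, one can take $\gamma=2$.

Assign each point to a nearest center of $A$. Let $P_1,\dots,P_t$, with $t\le k$, be the nonempty clusters. Let $a_j$ be the center of $P_j$ and $W_j$ its total weight. For $p\in P_j$, put
$$r(p)=\|p-a_j\|,\qquad \pi_p=\frac{w_p\,r(p)^z}{2\operatorname{cost}(A)}+\frac{w_p}{2tW_j}.$$
Draw $x_1,\dots,x_m$ independently from the distribution $\pi$, and give $x_i$ the weight $b_i=w_{x_i}/(m\pi_{x_i})$. This is standard sensitivity sampling [8, 9]. Its error is
$$\mathrm{Err}=\sup_C\left|\frac{\sum_i b_i\operatorname{dist}(x_i,C)^z}{\operatorname{cost}(C)}-1\right|.$$

**Theorem.** *There is a constant $K=K(z,\gamma)$ such that, for all $k\ge1$ and $0<\varepsilon\le1/2$, we have $\mathbb E\,\mathrm{Err}\le\varepsilon$ whenever*
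$$m\ \ge\ K\,k\,\varepsilon^{-2}\,\min\{k^{z/(z+2)},\ \varepsilon^{-z}\}\,\log^3(k/\varepsilon).$$

In particular, some outcome of the sampling is an $\varepsilon$-coreset. By Markov's inequality, running it with $\varepsilon/10$ gives an $\varepsilon$-coreset with probability at least $0.9$. Taking $z=2$ and $z=1$ gives coresets of sizes
$$O\big(k^{3/2}\varepsilon^{-2}\log^3(k/\varepsilon)\big)\qquad\text{and}\qquad O\big(k^{4/3}\varepsilon^{-2}\log^3(k/\varepsilon)\big).$$
These are Theorems 1 and 2 of [1].

### What is new

The algorithm and the exponents are known. The contribution is the proof.

The proof in [1] first computes a preliminary coreset, applies a terminal embedding, and decomposes the input into the rings and groups of [3]. It then sorts clusters into dyadic types, builds nets for each type, conditions on a concentration event, and imports the remaining cases from [2]. The proof in [4] builds on the same group framework. The proof in [5], for $z=2$, removes the preprocessing from the algorithm. Its analysis still classifies clusters by cost and by distance to the query, and its nets track how centers interact with clusters.

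We need none of these steps. They are replaced by one scale-free inequality, Proposition 3. For random signs $\sigma$, and up to logarithmic factors, it says that all cost vectors $v$ of a weighted point set satisfy
$$|\langle\sigma,v\rangle|\lesssim\sqrt k\,\|v\|_2 .$$
It also says that $\sqrt k$ improves to $1+\sqrt k/L$ when the centers are at least $L$ diameters away from the set.

Given a query, we call a sample point *far* if the query is about $L$ or more times farther from it than its center in $A$ is. The other points are *near*. The near points contribute error $\sqrt{k/m}\cdot L^{z/2}$, and the far points contribute $\sqrt{k/m}\cdot(1+\sqrt k/L)$. Choosing $L\approx k^{1/(z+2)}$ gives the exponent in the theorem. Far points are treated one cluster at a time, so we never have to count how many clusters a center serves.

### Borrowed ideas

Symmetrization and chaining are used as in [1, 2]. Approximating a center by a few input points, starting from the nearest one, is an idea from [1]. We implement it with the perceptron argument, whose use for covering numbers appears in Zhang [10]. Separating the constant part of a cluster's cost comes from [3]. A pointwise near/far cutoff, at ratio about $1/\varepsilon$, is used for doubling metrics in [6]. Bounding the expected error in terms of itself is a device of Rudelson [11].

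## 2. Notation and three standard facts

The symbols $\lesssim$ and $O(\cdot)$ hide factors that depend only on $z$ and $\gamma$. An unmarked norm is Euclidean. For $v\in\mathbb R^m$ and $I\subseteq[m]$, the vector $v_I$ agrees with $v$ on $I$ and is zero elsewhere. The vector $\sigma$ is uniform in $\{-1,1\}^m$ and independent of everything else. A supremum over an empty set is $0$.

**(F1) Symmetrization** [12, Lemma 2.3.1]. If $x_1,\dots,x_m$ are i.i.d. on a finite set and $f$ ranges over a uniformly bounded class of functions, then
$$\mathbb E\sup_f\Big|\sum_i\big(f(x_i)-\mathbb Ef(x_i)\big)\Big|\le2\,\mathbb E\sup_f\Big|\sum_i\sigma_if(x_i)\Big|.$$

**(F2) Finite maxima** [13, §2.5]. If $V\subset\mathbb R^m$ is a nonempty finite set of vectors of norm at most $R$, then
$$\mathbb E\max_{v\in V}|\langle\sigma,v\rangle|\le R\sqrt{2\log(2|V|)}.$$

**(F3) Arrangements of planes** [14, §6.1]. On a real vector space of dimension at most $3$, any $n\ge1$ affine functions realize $O(n^3)$ sign patterns in $\{-,0,+\}^n$.

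## 3. An inequality for normalized cost vectors

In this section, $x_1,\dots,x_m\in\mathbb R^d$ and $b_1,\dots,b_m>0$ are arbitrary and fixed, with $m\ge2$. A *cost vector* of a query $C$ is any positive multiple of $\big(b_i\operatorname{dist}(x_i,C)^z\big)_{i\le m}$.

Let $I\subseteq[m]$ and $1/m\le\theta\le1$. Call a point $c$ *$\theta$-remote from $I$* if
$$\|x_i-x_l\|\le\theta\,\big(\|x_i-c\|+\|x_l-c\|\big)\qquad\text{for all }i,l\in I.\tag{1}$$
A query is $\theta$-remote from $I$ if all its centers are. By the triangle inequality, **every query is $1$-remote from every $I$**.

Let $U(I,\theta)$ be the set of unit vectors $v_I/\|v_I\|$, where $v$ is a cost vector of a query that is $\theta$-remote from $I$, and $v_I\neq0$. For nonempty $I$, put $\bar u^I=b_I/\|b_I\|$.

The first lemma is the only place where we use Euclidean geometry.

**Lemma 1 (one center).** *Let $I\ne\emptyset$ and $0<\alpha\le1$. There is a family of at most $m(2m+1)^{1/\alpha^2}$ linear subspaces of $\mathbb R^I$, each of dimension at most $3$, with the following property. For every $c$ that is $\theta$-remote from $I$, one of the subspaces contains a vector $q$ with*
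$$\big|\,q_i-\|x_i-c\|^2\,\big|\le4\alpha\theta\,\|x_i-c\|^2\qquad\text{for all }i\in I.$$

*Proof.* Let $y$ be a point of $\{x_i:i\in I\}$ nearest to $c$. Write $c=y+\rho e$ with $\rho\ge0$ and $\|e\|=1$. For $i\in I$, let $e_i=(x_i-y)/\|x_i-y\|$, with $e_i=0$ if $x_i=y$.

Start with $g=0$. While some $i\in I$ has $|\langle e_i,e-g\rangle|>\alpha$, add $\pm\alpha e_i$ to $g$, using the sign of that inner product. Each step decreases $\|e-g\|^2$ by more than $2\alpha^2-\alpha^2=\alpha^2$. So the process stops within $1/\alpha^2$ steps, and the final pair $(y,g)$ has at most $m(2m+1)^{1/\alpha^2}$ possible values.

Put
$$q_i=\|x_i-y\|^2+\rho^2-2\rho\langle x_i-y,g\rangle .$$
Then $q$ lies in the span of the three vectors $(\|x_i-y\|^2)_i$, $(1)_i$ and $(\langle x_i-y,g\rangle)_i$, which depend only on $(y,g)$. Replacing $g$ by $e$ in the formula gives exactly $\|x_i-c\|^2$. Hence
$$\big|\,q_i-\|x_i-c\|^2\,\big|=2\rho\,|\langle x_i-y,e-g\rangle|\le2\alpha\rho\,\|x_i-y\|.$$
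Finally, $\rho\le\|x_i-c\|$ by the choice of $y$, and then (1) gives $\|x_i-y\|\le2\theta\|x_i-c\|$. ∎

**Lemma 2 (covering).** *Let $I\neq\emptyset$.*

*(a) Every $u\in U(I,\theta)$ satisfies $\|u-\bar u^I\|\lesssim\theta$. If $\theta\le1/2$, then also $|u_i-\bar u^I_i|\lesssim\theta u_i$ for all $i$.*

*(b) For $1/m\le\alpha\le1$, there is a set of at most $\exp(O(k\alpha^{-2}\log m))$ vectors such that every $u\in U(I,\theta)$ is within distance $O(\alpha\theta)$ of one of them.*

*Proof.* Write $u_i=\lambda b_i\operatorname{dist}(x_i,C)^z$ for $i\in I$, where $\lambda>0$ and $C$ is $\theta$-remote from $I$.

(a) If $\theta>1/2$, then $\|u-\bar u^I\|\le2\le4\theta$. Suppose $\theta\le1/2$. By (1) and the triangle inequality,
$$\|x_i-c\|\le\tfrac{1+\theta}{1-\theta}\,\|x_l-c\|\qquad\text{for all }i,l\in I\text{ and }c\in C.$$
Minimizing over $c$ shows that the ratios $u_i/\bar u_i^I$, for $i\in I$, are within a factor $R=\big(\frac{1+\theta}{1-\theta}\big)^z=1+O(\theta)$ of each other. Both $u$ and $\bar u^I$ are unit vectors supported on $I$, so some ratio is at most $1$ and some ratio is at least $1$. All ratios therefore lie in $[1/R,R]$, which gives both claims.

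(b) *Approximation.* For each $c\in C$, take $q^c$ from Lemma 1 and put
$$f^c_i=\lambda b_i\max\{q^c_i,0\}^{z/2}\qquad(i\in I).$$
For $|s|\le4$ we have $|\max\{1+s,0\}^{z/2}-1|\lesssim|s|$. So $f_i^c$ approximates $\lambda b_i\|x_i-c\|^z$ with relative error $O(\alpha\theta)$. Taking a minimum of nonnegative numbers preserves relative error, so
$$\big|\min_{c\in C}f_i^c-u_i\big|\lesssim\alpha\theta\,u_i .$$

For $s\ge0$, let $\operatorname{rd}(s)$ be the largest element of the grid $G=\{0,m^{-3},2m^{-3},\dots,1\}$ that is at most $s$. Define $\tilde u_i=\min_{c\in C}\operatorname{rd}(f^c_i)$ for $i\in I$, and $\tilde u_i=0$ otherwise. Rounding commutes with the minimum. Since $u_i\le1$, truncating at $1$ does not increase the error. Thus $|\tilde u_i-u_i|\le O(\alpha\theta)u_i+m^{-3}$, and
$$\|\tilde u-u\|\le O(\alpha\theta)+m^{-5/2}\lesssim\alpha\theta .$$

*Counting.* For one center $c$, the vector $(\operatorname{rd}(f_i^c))_{i\in I}$ is determined by which of the inequalities
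$$\lambda^{2/z}q^c_i\ \ge\ (s/b_i)^{2/z}\qquad(i\in I,\ s\in G\setminus\{0\})$$
hold. These are at most $m^4$ fixed affine inequalities in the vector $\lambda^{2/z}q^c$. Whatever $\lambda$ is, that vector lies in one of the subspaces of Lemma 1. By (F3), the rounded vector has at most
$$m(2m+1)^{1/\alpha^2}\cdot O(m^{12})\le\exp(O(\alpha^{-2}\log m))$$
possible values. The vector $\tilde u$ is the coordinatewise minimum of at most $k$ rounded vectors, which proves the bound. ∎

For a family $\mathcal I$ of subsets of $[m]$, define
$$Z(\mathcal I,\theta)=\sup\big\{|\langle\sigma,u\rangle|:\ I\in\mathcal I,\ u\in U(I,\theta)\big\}.$$
Thus, if $I\in\mathcal I$ and $v$ is a cost vector of a query that is $\theta$-remote from $I$, then
$$|\langle\sigma,v_I\rangle|\le Z(\mathcal I,\theta)\,\|v_I\|.\tag{2}$$

**Proposition 3.** *If $|\mathcal I|\le M$, where $M\ge2$, and $1/m\le\theta\le1$, then*
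$$\mathbb E_\sigma Z(\mathcal I,\theta)\lesssim\sqrt{\log M}+\theta\sqrt k\,\log^{3/2}m .$$

*Proof.* Let $H=\lfloor\log_2m\rfloor$. For $I\in\mathcal I$ and $u\in U(I,\theta)$, put $u^{(0)}=\bar u^I$. For $1\le h\le H$, let $u^{(h)}$ be the approximation of $u$ from Lemma 2(b) with $\alpha=2^{-h}$. By Lemma 2, $\|u-u^{(h)}\|\lesssim\theta2^{-h}$ for $0\le h\le H$. Write
$$u=u^{(0)}+\sum_{h=1}^H\big(u^{(h)}-u^{(h-1)}\big)+\big(u-u^{(H)}\big).$$
As $I$ and $u$ vary, the first term ranges over at most $M$ unit vectors. The $h$-th increment ranges over at most $M\exp(O(k4^h\log m))$ vectors, each of norm $O(\theta2^{-h})$. Apply (F2) to these terms and Cauchy–Schwarz to the last term:
$$\mathbb E_\sigma Z(\mathcal I,\theta)\lesssim\sqrt{\log M}+\sum_{h=1}^H\theta2^{-h}\Big(\sqrt{\log M}+2^h\sqrt{k\log m}\Big)+\sqrt m\,\theta2^{-H}.$$
Since $\theta\le 1$, $H\lesssim\log m$ and $2^{-H}\le2/m$, the claim follows. ∎

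## 4. Proof of the theorem

Now let $x_i$ and $b_i$ be the sample and its weights. For a query $C$, define the cost vector $v=v(C)$ by
$$v_i=\frac{b_i\operatorname{dist}(x_i,C)^z}{\operatorname{cost}(C)} .$$
Since $0\le v_i\le1/(m\min_p\pi_p)$, the random variable $\mathrm{Err}$ is bounded. Also $\mathbb E\sum_iv_i=1$, so (F1) gives
$$\mathbb E\,\mathrm{Err}\le2\,\mathbb E\sup_C|\langle\sigma,v(C)\rangle|.\tag{3}$$

Fix the sample and put $S=1+\mathrm{Err}$. Then $\|v(C)\|_1\le S$ for every $C$. For $x_i\in P_j$, the two terms in the definition of $\pi$ give
$$b_i\,r(x_i)^z\le\frac{2\operatorname{cost}(A)}m\le\frac{2\gamma\operatorname{cost}(C)}m,\qquad\qquad b_i\le\frac{2kW_j}m.\tag{4}$$

**Step 1: one threshold.** Let $L\in[2,m]$ be a number, independent of the sample, to be chosen in Step 5. For a query $C$, put $D_j=\operatorname{dist}(a_j,C)$. Define the *far sets* and the *near set* by
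$$F_j=\{i:\ x_i\in P_j,\ D_j\ge(L+1)\,r(x_i)\},\qquad N=[m]\setminus\bigcup_jF_j .$$

Sort the sample indices of each cluster by $r(x_i)$. Then $F_j$ is a prefix of the list of cluster $j$. So, as $C$ varies, all nonempty far sets belong to one family $\mathcal F$ of at most $m$ sets. Likewise, $N$ belongs to a family $\mathcal N$ of at most $(m+1)^k$ sets. Neither family depends on $\sigma$.

For $i\in F_j$ and $c\in C$, we have $\|x_i-c\|\ge D_j-r(x_i)\ge L\,r(x_i)$. For $i,l\in F_j$, we have $\|x_i-x_l\|\le r(x_i)+r(x_l)$. Hence $C$ is $(1/L)$-remote from $F_j$. It is also $1$-remote from $N$, so (2) gives
$$|\langle\sigma,v\rangle|\le Z(\mathcal N,1)\,\|v_N\|+Z(\mathcal F,1/L)\sum_j\|v_{F_j}\|.\tag{5}$$

**Step 2: the near norm.** If $i\in N$ and $x_i\in P_j$, then $\operatorname{dist}(x_i,C)\le r(x_i)+D_j\le(L+2)\,r(x_i)$. By (4), $v_i\lesssim L^z/m$. Therefore
$$\|v_N\|\le\sqrt{\|v_N\|_\infty\|v\|_1}\lesssim\sqrt{L^zS/m}.\tag{6}$$

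**Step 3: the far norms.** Put $\mu_j=W_jD_j^z/\operatorname{cost}(C)$. Every $p\in P_j$ satisfies $D_j\le r(p)+\operatorname{dist}(p,C)$. Raising this to the power $z$ and summing with weights $w_p$ gives
$$\sum_j\mu_j\le\frac{2^{z-1}\big(\operatorname{cost}(A)+\operatorname{cost}(C)\big)}{\operatorname{cost}(C)}\lesssim1 .$$
If $i\in F_j$, then $\operatorname{dist}(x_i,C)\le2D_j$, so $v_i\lesssim k\mu_j/m$ by (4). By Cauchy–Schwarz,
$$\sum_j\|v_{F_j}\|\lesssim\sum_j\sqrt{\frac{k\mu_j}m\,\|v_{F_j}\|_1}\lesssim\sqrt{kS/m}.\tag{7}$$

**Step 4: averaging over the signs.** Proposition 3 gives
$$\mathbb E_\sigma Z(\mathcal N,1)\lesssim\sqrt k\,\log^{3/2}m,\qquad \mathbb E_\sigma Z(\mathcal F,1/L)\lesssim\big(1+\sqrt k/L\big)\log^{3/2}m .$$
Put $\tau=\sqrt{(k\log^3m)/m}$. The bounds (6) and (7) hold for all $C$. Substituting them into (5), and using $\sqrt S\le S$ and $L\ge1$, we obtain
$$\mathbb E_\sigma\sup_C|\langle\sigma,v(C)\rangle|\lesssim S\,\big(\tau L^{z/2}+\tau\sqrt k/L\big).\tag{8}$$

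This is all that the $k^{3/2}$ and $k^{4/3}$ bounds need. For the companion bound, we estimate the far part more crudely. For nonempty $F_j$, Lemma 2(a) shows that $v_{F_j}$ is within $\ell_1$-distance $O(\|v_{F_j}\|_1/L)$ of $\|v_{F_j}\|\,\bar u^{F_j}$. Hence
$$\sum_j|\langle\sigma,v_{F_j}\rangle|\le\max_{F\in\mathcal F}|\langle\sigma,\bar u^F\rangle|\cdot\sum_j\|v_{F_j}\|+O(S/L).$$
By (F2), the maximum has expectation $O(\sqrt{\log m})$. Using (7), and treating the near part as before, we get
$$\mathbb E_\sigma\sup_C|\langle\sigma,v(C)\rangle|\lesssim S\,\big(\tau L^{z/2}+1/L\big).\tag{9}$$

**Step 5: choosing $L$.** Average (8) and (9) over the sample and apply (3). For some constant $K_0=K_0(z,\gamma)\ge1$, this gives
$$\mathbb E\,\mathrm{Err}\le\delta\,(1+\mathbb E\,\mathrm{Err}),\qquad\text{where}\quad \delta=K_0\Big(\tau L^{z/2}+\frac{\min\{\tau\sqrt k,\,1\}}L\Big).$$
It suffices to make $\delta\le\varepsilon/2$, because then $\mathbb E\,\mathrm{Err}\le\delta/(1-\delta)\le\varepsilon$. Let $B=\min\{k^{z/(z+2)},\varepsilon^{-z}\}$.

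- If $B=k^{z/(z+2)}$, take $L=2k^{1/(z+2)}$. Both $L^{z/2}$ and $\sqrt k/L$ are $O(\sqrt B)$, so $\delta\le O(\tau\sqrt B)$.
- If $B=\varepsilon^{-z}$, take $L=4K_0/\varepsilon$. Then $\delta\le O(\tau\sqrt B)+\varepsilon/4$.

In either case, $2\le L\le m$ and $\delta\le\varepsilon/2$ hold once $m/\log^3m$ is at least a sufficiently large constant times $kB\varepsilon^{-2}$. Since $\log(kB\varepsilon^{-2})\lesssim\log(k/\varepsilon)$, this is the case for all $m\ge K\,kB\varepsilon^{-2}\log^3(k/\varepsilon)$ when $K$ is large enough. ∎
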